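\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\pref}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The Continuity Postulate on Convex Choice Sets:\\ A Characterization and an Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Uyanik and Khan showed that seven continuity postulates coincide for convex preferences on open or polyhedral subsets of $\R^n$, and for monotone preferences on order-bounded ones. This paper replaces their sufficient conditions by necessary and sufficient ones. For every convex subset of $\R^n$, ordered by any closed convex cone, three equivalences among the postulates hold exactly when convergent sequences can be bounded by polytopes, by triangles and by segments, respectively. For convex preferences the question is settled in every metrizable topological vector space. For monotone preferences it is also settled on all open convex subsets of Fr\'echet spaces and all weak$^*$-closed convex subsets of dual Banach spaces. An example shows that the last characterization fails for closed subsets of $c_0$.

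\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C02, D01, D11, D81

\noindent{\it 2020 Mathematics Subject} Classification Numbers: 26B05, 46A40, 52A20, 91B08

\begin{quote}\small
{\it Closed means continuous iff polyhedral.}\footnote{From the title of the preprint version of Ernst (2013).}\hfill Emil Ernst (2011)
\end{quote}

\section{Introduction}

Wold (1943) and Herstein-Milnor (1953) imposed continuity on a preference along curves and segments. Eilenberg (1941) and Debreu (1954) imposed it on the whole choice set. The main equivalence theorem of Uyanik-Khan (2022, Theorem 3), henceforth UK, gives circumstances in which this difference disappears. It concerns a complete and transitive relation on a convex set $X\subseteq\R^n$, and shows that seven continuity postulates are equivalent in either of two cases:
\begin{enumerate}[(i),itemsep=0pt]
\item the relation is convex, and $X$ is open or a polyhedron (their property {\bf C});
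\item the relation is weakly monotonic, and any two points of $X$ have a common upper bound and a common lower bound in $X$ (their property {\bf B}).
\end{enumerate}
UK ask for weaker assumptions on $X$, and for an extension to infinite dimensions.

Later work has mainly varied the assumptions on the relation. Ghosh-Khan-Uyanik (2023a) add separate continuity and solvability to the list, on the interior of an order-bounded set. In infinite dimensions they obtain equivalences among scalar postulates, and leave the link to full continuity open. Uyanik-Khan (2024) and Ghosh-Khan-Uyanik (2023b) weaken convexity to separate convexity. As regards the choice set, the conditions in these papers are sufficient ones.

This paper determines the choice sets on which the equivalence holds. Theorem~\ref{t:euclid} does so for all convex subsets of $\R^n$ and all closed ordering cones. It treats convexity and monotonicity together, and it shows that for monotone preferences the Archimedean postulate and mixture-continuity require different geometries. Theorem~\ref{t:convex} settles case (i) in every metrizable topological vector space. Theorems~\ref{t:open} and~\ref{t:dual} settle case (ii) for open subsets of Fr\'echet spaces and for weak$^*$-closed subsets of dual Banach spaces. The criterion we obtain for case (ii) is sufficient in every metrizable space, but Example~\ref{e:c0} shows that it is not always necessary.

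Section 2 recalls the mathematical background. Section 3 states the results, Section 4 applies them, and Section 5 records what remains open. The proofs and four examples are in the Appendix.

\section{Mathematical Antecedents}

\subsection{Convex Functions at the Boundary}

Gale-Klee-Rockafellar (1968) showed that convex functions on a polytope are upper semicontinuous, and Howe (1988) gave a pointwise criterion for automatic continuity on closed convex sets. Ernst (2013) proved that every convex function on a convex set $X\subseteq\R^n$ is upper semicontinuous at $x$ iff $X$ is polyhedral at $x$. For $F_\sigma$ domains, he obtained the same criterion for the continuity of closed convex functions. Ernst (2017) treats lower semicontinuous convex functions on closed subsets of Banach spaces.

These are the results closest to ours. In $\R^n$, and without monotonicity, the condition that we find is Ernst's, and we claim no novelty for it. What is new in Theorem~\ref{t:euclid} is the ordering cone and the treatment of non-convex preferences.

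\subsection{Monotone Functions and Generating Cones}

Young (1910) and Kruse-Deely (1969) proved that a separately continuous function on an open subset of $\R^n$ is continuous if it is monotone in all variables but one. Our property {\bf T} identifies the domains on which their two-step argument turns linear continuity into continuity.

In infinite dimensions we borrow two classical ideas. One is the decomposition theorem for closed generating cones of Klee (1955) and And\^o (1962). The other is the summation argument behind the automatic continuity of positive functionals; see Namioka (1957). The use of discontinuous linear functionals to separate scalar from full continuity is also standard; see Neuefeind-Trockel (1995).

\section{The Theory}

Throughout, $E$ is a real metrizable topological vector space, $X\subseteq E$ is non-empty and convex, and $K\subseteq E$ is a closed convex cone. We write $x\le y$ if $y-x\in K$.

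A {\it preference} is a complete and transitive relation $\pref$ on $X$. It is {\it convex} if its upper sections are convex, and {\it monotone} if $x\le y$ implies $y\pref x$. For $K=\R^n_+$ this is weak monotonicity, and for $K=\{0\}$ it is no restriction. The {\it seven postulates} are the following.
\begin{enumerate}[(1),itemsep=0pt]
\item {\it Graph continuity}: $\pref$ is closed in $X\times X$.
\item {\it Continuity}: the upper and lower sections are closed in $X$.
\item {\it Linear continuity}: their traces on every straight line in $X$ are closed in that line.
\item {\it Mixture-continuity}: their traces on every segment $[x,y]\subseteq X$ are closed.
\item {\it Wold-continuity}: $x\succ y$ implies $x\succ z\succ y$ for some $z$; and whenever $x\succ z\succ y$, every curve in $X$ from $x$ to $y$ meets the indifference class of $z$.
\item {\it Weak Wold-continuity}: as in (5), with the segment $[x,y]$ as the only curve.
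\item {\it Archimedean}: if $x\succ y$ and $z\in X$, then $\lambda x+(1-\lambda)z\succ y$ and $x\succ\delta y+(1-\delta)z$ for some $\lambda,\delta\in(0,1)$.
\end{enumerate}

\begin{definition}
Let $y_k\to x$ in $X$. A convex set $F$ with $x\in F\subseteq X$ is a {\it floor} for $(y_k)$ if, for every $t\in(0,1)$,
\[
y_k\in x+t(F-x)+K\quad\text{for infinitely many }k.
\]
A {\it ceiling} is a floor with respect to $-K$.
\end{definition}

Thus a subsequence dominates points of $F$ that tend to $x$. The shape of the floor gives three properties of $X$. A {\it polytope} is the convex hull of finitely many points, and triangles and segments may be degenerate.

\medskip
\noindent{\bf (P)} {\it Every sequence $y_k\to x$ in $X$ has a floor that is a polytope.}

\smallskip
\noindent{\bf (T)} {\it Every sequence $y_k\to x$ in $X$ has a floor $\conv\{x,b,v\}$ and a ceiling $\conv\{x,a,v'\}$, with $b\le x\le a$.}

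\smallskip
\noindent{\bf (S)} {\it Every sequence $y_k\to x$ in $X$ has a floor $[x,b]$ and a ceiling $[x,a]$, with $b\le x\le a$.}

\medskip
\noindent Clearly {\bf S} $\Rightarrow$ {\bf T} $\Rightarrow$ {\bf P}. We begin with sufficiency.

\begin{proposition}\label{p:suff}\leavevmode
\begin{enumerate}[\normalfont(a),itemsep=0pt]
\item If $X$ has {\bf P} and is finite-dimensional or open, then every convex, monotone, Archimedean preference is continuous.
\item If $X$ has {\bf T}, then every monotone, mixture-continuous preference is continuous.
\item If $X$ has {\bf S}, then every monotone, Archimedean preference is continuous.
\end{enumerate}
\end{proposition}

\subsection{On Euclidean Choice Sets}

The main result makes no assumption on $X$ beyond convexity.

\begin{theorem}\label{t:euclid}
Let $X\subseteq\R^n$ be non-empty and convex, and let $K$ be a closed convex cone.
\begin{enumerate}[\normalfont(a),itemsep=0pt]
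\item The seven postulates are equivalent for every convex and monotone preference on $X$ iff $X$ has property {\bf P}.
\item Postulates {\normalfont(1)--(4)} are equivalent for every monotone preference on $X$ iff $X$ has property {\bf T}.
\item The seven postulates are equivalent for every monotone preference on $X$ iff $X$ has property {\bf S}.
\end{enumerate}
\end{theorem}

The counterexamples in the proof are given by utility functions. In (a) the function is concave and continuous on segments, and in (b) it is continuous on segments. In (c) the preference is weakly Wold-continuous.

The three properties are distinct. Take $K=\R^n_+$ and $X=\{x\in\R^n_+\mid\sum_i x_i=1\}$. This set always has {\bf P}, has {\bf T} iff $n\le2$, and has {\bf S} iff $n=1$.

For polyhedral cones, and so for the usual order, {\bf P} and {\bf S} are algebraic conditions. For a convex set $A\ni0$, write $\cone A=\{\tau a\mid\tau\ge0,\ a\in A\}$.

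\begin{corollary}\label{c:poly}
Let $X\subseteq\R^n$ be non-empty and convex, and let $K$ be polyhedral.
\begin{enumerate}[\normalfont(i),itemsep=0pt]
\item $X$ has {\bf P} iff $\cone(X-x)+K$ is finitely generated for every $x\in X$.
\item $X$ has {\bf S} iff, for all $x,y\in X$, there is $\lambda\in(0,1)$ such that $x$ and $x+\lambda(y-x)$ have a common lower bound and a common upper bound in $X$.
\item If $X$ is compact and $K=\R^n_+$, then $X$ has {\bf S} iff it has a least and a greatest element.
\end{enumerate}
\end{corollary}

So the exact form of property {\bf B} is its localization along segments. The two agree on compact sets, but not on closed sets. For the usual order, $\{y\in\R^3\mid y_1+y_2\ge e^{y_3}\}$ has {\bf S}, since each of its points lies strictly between two others in every coordinate. Yet $(1,0,0)$ and $(0,1,0)$ have no common lower bound in it.

\subsection{On Infinite-Dimensional Choice Sets}

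For convexity alone the answer is complete.

\begin{theorem}\label{t:convex}
Let $X$ be a non-empty convex subset of a metrizable topological vector space. The following are equivalent.
\begin{enumerate}[\normalfont(i),itemsep=0pt]
\item The seven postulates are equivalent for every convex preference on $X$.
\item Every linearly continuous quasi-concave function on $X$ is continuous.
\item Every point of $X$ has a neighborhood in $X$ that is a polytope.
\end{enumerate}
\end{theorem}

Condition (iii) forces $X$ to be finite-dimensional. Part (ii) is the exact form of UK's Theorem 1.\footnote{UK remark that property {\bf C} can be weakened to a property {\bf C}$'$, which asks that the relative boundary points belonging to $X$ lie in finitely many hyperplanes. Example~\ref{e:cprime} shows that {\bf C}$'$ does not suffice.}

Monotonicity restores the equivalence in infinite dimensions. On open sets, a single number decides the matter.

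\begin{theorem}\label{t:open}
Let $X$ be a non-empty, open and convex subset of a Fr\'echet space $E$, and let $m$ be the algebraic codimension of $K-K$ in $E$. Then {\normalfont(a), (b)} and {\normalfont(c)} of Theorem~\ref{t:euclid} hold for $X$. Moreover,
\[
\text{\bf P}\iff m<\infty,\qquad \text{\bf T}\iff m\le1,\qquad \text{\bf S}\iff m=0 .
\]
\end{theorem}

The last theorem assumes neither interior points nor order-boundedness. It covers all closed convex sets and cones in a reflexive space.

\begin{theorem}\label{t:dual}
Let $E$ be a dual Banach space with its norm topology, and let $X$ and $K$ be weak$^*$-closed. Then the seven postulates are equivalent for every monotone preference on $X$ iff $X$ has property {\bf S}.
\end{theorem}

Here ``weak$^*$-closed'' cannot be replaced by ``closed in a Banach space'' (Example~\ref{e:c0}). Also, part (a) of Theorem~\ref{t:euclid} does not extend to closed subsets of a Hilbert space (Example~\ref{e:hilbert}).

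\section{The Theory Applied}

\subsection{Feasible Sets with Free Disposal}

Let $K=\R^n_+$, and let $X\subseteq\R^n_+$ be convex and {\it comprehensive}: $0\le y\le x\in X$ implies $y\in X$. Bargaining sets and production possibility sets are typically of this kind. When the upper frontier is curved, neither {\bf B} nor {\bf C} need hold. However,
\[
\cone(X-x)+K=\{z\mid z_i\ge0\text{ whenever }x_i=0\}
\]
is finitely generated. Theorem~\ref{t:euclid}(a) and Corollary~\ref{c:poly}(i) therefore give the following.

\begin{corollary}
The seven postulates are equivalent for every convex and weakly monotonic preference on a convex comprehensive subset of $\R^n_+$.
\end{corollary}

Both assumptions on the preference are needed. The quarter disc $\{x\in\R^2_+\mid\|x\|\le1\}$ fails Theorem~\ref{t:convex}(iii), and it has no greatest element.

\subsection{Representation of Preferences: Wold (1943)}

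A continuous preference on a connected separable space has a continuous utility function (Eilenberg 1941, Debreu 1954). Proposition~\ref{p:suff}(c) thus extends Wold's theorem as follows.

\begin{corollary}
If $X$ is separable and has {\bf S}, then a monotone preference on $X$ has a continuous utility function iff it is Archimedean.
\end{corollary}

By Theorem~\ref{t:open}, this applies to every open convex subset of $c_0$, $C[0,1]$ and $L^p[0,1]$, $1\le p<\infty$. It does not apply to the positive cones of these spaces, although they have property {\bf B}; see Example~\ref{e:lattice}.

\section{Concluding Remarks}

In Euclidean spaces, both cases of UK's theorem and their conjunction now have exact answers. The convex case has one in every metrizable topological vector space.

Two infinite-dimensional questions remain. For monotone preferences on arbitrary closed convex sets in non-reflexive spaces, {\bf S} is sufficient but not necessary, and we do not have a characterization. And we have extended parts (a) and (b) of Theorem~\ref{t:euclid}, for a general cone, only to open sets. Example~\ref{e:hilbert} shows that a further extension of (a) needs a condition beyond {\bf P}.

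\appendix
\section{Appendix}

\subsection{Proofs of the Results}

In a normed space, $B$ denotes the closed unit ball. We use standard facts about relative interiors and polyhedra from Rockafellar (1970, Sections 6 and 19).

Reversing a preference preserves each postulate and replaces $K$ by $-K$. Hence statements about ceilings follow from those about floors.

The first lemma is part of UK's Proposition 2. We include a proof because $E$ need not be Euclidean.

\begin{lemma}\label{l:ladder}
For a preference, $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)\Rightarrow(6)\Rightarrow(7)$ and $(2)\Rightarrow(5)\Rightarrow(6)$.
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$ and $(5)\Rightarrow(6)$ are immediate.

Assume (4) and $x\succ y$. If nothing is strictly between $x$ and $y$, then the upper section at $x$ and the lower section at $y$ split $[x,y]$ into two non-empty closed sets, which is impossible. If $x\succ z\succ y$, then the two sections at $z$ cover $[x,y]$ by non-empty closed sets, so they meet in it. This gives (6), and the same argument on curves gives $(2)\Rightarrow(5)$.

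Under (2), if $x\succ z\succ y$, then $\{x'\mid x'\succ z\}\times\{y'\mid z\succ y'\}$ is an open neighborhood of $(x,y)$ contained in $\succ$. So $\succ$ is open, and (1) holds.

Finally assume (6), and let $x\succ y$ and $z\in X$. Pick $w$ with $x\succ w\succ y$, and let $z'=(x+z)/2$. Either $z'\pref w$, or some point of $[x,z']$ other than $x$ is indifferent to $w$. In both cases $\lambda x+(1-\lambda)z\succ y$ for some $\lambda\in(0,1)$. The other half of (7) follows by reversal.
\end{proof}

Thus the seven postulates are equivalent iff $(7)\Rightarrow(2)$, and the first four are equivalent iff $(4)\Rightarrow(2)$. We use three further observations without comment.
\begin{itemize}[itemsep=0pt]
\item Under (7), if $x\succ w$ and $z\in X$, then $x+t(z-x)\succ w$ for arbitrarily small $t>0$. To see this, apply (7) with $z$ moved towards $x$. The same holds with $\prec$.
\item If $u$ is continuous on segments, then its preference is mixture-continuous and $u(X)$ is an interval. Hence $u$ is continuous iff its preference is.
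\item The strict upper sections of a convex preference are convex.
\end{itemize}

\begin{lemma}\label{l:cara}
If a cone in $\R^n$ is generated by $g_1,\dots,g_r$, then there is $M$ such that each $z$ in it equals $\sum_j\beta_jg_j$ with $0\le\beta_j\le M\|z\|$. In particular, let $K$ be polyhedral, $P\ni0$ a polytope and $t>0$. Then all sufficiently small points of $\cone P+K$ lie in $tP+K$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $z$ is a non-negative combination of a linearly independent subfamily. There are finitely many such subfamilies, and for each of them the coefficients are linear in $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:suff}]
We first show that lower sections are closed. Suppose $y_k\to x$ and $x\succ w\pref y_k$ for all $k$. Let $F$ be a floor. It suffices to find $t\in(0,1)$ such that every point of $x+t(F-x)$ is strictly preferred to $w$, since some $y_k$ dominates such a point.

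In (a), let $F=\conv\{v_1,\dots,v_r\}$. Choose $t_i\in(0,1)$ with $x+t_i(v_i-x)\succ w$. By convexity, $t=\min_i t_i$ works.

In (c), let $F=[x,b]$, and choose $t\in(0,1)$ with $x+t(b-x)\succ w$. Every point of $x+t(F-x)$ dominates this point.

In (b), let $F=\conv\{x,b,v\}$, and choose $s\in(0,1/2]$ with $x'=x+s(b-x)\succ w$. The points $x'+\beta(v-x)$, $0\le\beta\le s$, form a segment in $X$. By mixture-continuity there is $t\in(0,s]$ such that they are strictly preferred to $w$ for $\beta\le t$. Each point of $x+t(F-x)$ has the form $x+\alpha(b-x)+\beta(v-x)$ with $\alpha,\beta\in[0,t]$, and so it dominates $x'+\beta(v-x)$.

In (b) and (c), upper sections are closed by reversal. In (a), suppose $y_k\to x$ and $y_k\pref w\succ x$.

If $X$ is finite-dimensional, take $z$ in the relative interior of the upper section at $w$. That section contains $(x,z]$, which contradicts (7).

If $X$ is open, use (7) to find $w'\in(x,w)$ with $w\succ w'$. The set $U=\{y\mid y\succ w'\}$ is convex, and it is open by the first part of the proof. It contains $w$, and $x\in\cl U$. Hence it contains $(x,w]$, and so $w'\succ w'$, a contradiction.
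\end{proof}

We turn to necessity. Each of the three equivalences in Theorem~\ref{t:euclid} implies the following condition.

\medskip
\noindent{\bf (H)} {\it Every monotone concave function on $X$ that is continuous on segments is continuous.}

\medskip
\noindent To study a point of $X$ we translate it to $0$, and we then put $D=X\cap(-K)$. Note that $\cone X\cap(-K)=\cone D$.

\begin{lemma}\label{l:gauge}
Assume {\bf H} and $0\in X$. Let $J\ni0$ be closed and convex, with $J+K\subseteq J$ and $X\subseteq\cone J$. Then, for every $t>0$, the set $tJ$ contains a neighborhood of $0$ in $X$.
\end{lemma}

\begin{proof}
The gauge $p(y)=\inf\{t>0\mid y\in tJ\}$ satisfies $\{p\le t\}=tJ$ for $t>0$. It is convex, lower semicontinuous, non-increasing for $\le$, and finite on $X$. A finite lower semicontinuous convex function on a segment is continuous. So {\bf H} applies to $-p$, and $p$ is continuous on $X$. Since $p(0)=0$, the claim follows.
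\end{proof}

The next lemma reduces uncountably many inequalities to a sequence. Its proof follows the lexicographic decomposition familiar from Hausner (1954).

\begin{lemma}\label{l:ultra}
Let $(\varphi_i)_{i\in I}$ be linear functionals on a finite-dimensional space $V$, and let $\mathcal U$ be an ultrafilter on $I$. There are sets $A_1,A_2,\ldots\in\mathcal U$ such that, for every choice of $i_k\in A_k$ and every $v\in V$,
\[
\lim_{\mathcal U}\varphi_i(v)>-\infty\quad\Longrightarrow\quad\inf_k\varphi_{i_k}(v)>-\infty .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $\lim_{\mathcal U}\|\varphi_i\|<M<\infty$, take $A_k=\{i\mid\|\varphi_i\|\le M\}$. This includes the case $V=\{0\}$.

Otherwise $\psi=\lim_{\mathcal U}\varphi_i/\|\varphi_i\|$ has norm one. Apply the induction hypothesis to the restrictions to $\ker\psi$, obtaining sets $A_k'$, and put
\[
A_k=A_k'\cap\Big\{i\ \Big|\ \|\varphi_i\|\ge k,\ \big\|\varphi_i/\|\varphi_i\|-\psi\big\|\le1/k\Big\}.
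\]
If $\psi(v)<0$, then $\lim_{\mathcal U}\varphi_i(v)=-\infty$. If $\psi(v)>0$, then $\varphi_{i_k}(v)\to+\infty$. If $\psi(v)=0$, the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{l:polytope}
Assume {\bf H} and $0\in X\subseteq\R^n$. There is a polytope $P$ with $0\in P\subseteq X$ such that, for every $t>0$, the set $tP+K$ contains a neighborhood of $0$ in $X$. Moreover, there is $\delta\in(0,1]$ with $X\cap RB\subseteq(R/\delta)P+K$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Suppose first that no set $P+K$ contains a neighborhood of $0$ in $X$. Let $I$ be the set of pairs $i=(P,r)$, where $P$ is a polytope with $0\in P\subseteq X$ and $r\in\mathbb N$. Direct $I$ by inclusion and size.

For each $i$ pick $y_i\in X\setminus(P+K)$ with $\|y_i\|<1/r$. Since $P+K$ is closed and convex and contains $0$, there is a linear functional $\varphi_i$ with
\[
\varphi_i(y_i)<-1\le\varphi_i(z)\quad\text{for all }z\in P+K .
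\]
In particular, $\varphi_i\ge0$ on $K$.

Let $\mathcal U$ be an ultrafilter containing all tails of $I$. Then $\lim_{\mathcal U}\varphi_i(v)\ge-1$ for every $v\in X$. Take $A_k$ from Lemma~\ref{l:ultra}, and choose $i_k\in A_k$ with second component at least $k$. The set
\[
J=\{y\mid\varphi_{i_k}(y)\ge-1\text{ for all }k\}
\]
satisfies the hypotheses of Lemma~\ref{l:gauge}. But $y_{i_k}\to0$ and $y_{i_k}\notin J$, a contradiction.

So $X\cap\delta B\subseteq P+K$ for some $P$ and some $\delta\in(0,1]$. Scaling gives the second assertion. Lemma~\ref{l:gauge} with $J=P+K$ then gives the first.
\end{proof}

The non-convex counterexamples come from one construction. Let $E$ be normed and $0\in X$. Given $y_k\to0$ in $X$ and positive numbers $\eps_k\to0$, put
\[
u_k(y)=\min\Big\{1,\frac{\dist(y,\,y_k-K)}{\eps_k}\Big\},\qquad O_k=\{y\in E\mid u_k(y)<1\},\qquad u=\inf_ku_k .
\]
Each $u_k$ is continuous and monotone. Hence $u$ is monotone and $O_k-K\subseteq O_k$. Also,
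\begin{equation}\label{eq:near}
O_k\subseteq-K+(\|y_k\|+\eps_k)B .
\end{equation}

\begin{lemma}\label{l:dent}
Suppose that $0\notin O_k$ for all $k$. Then the preference represented by $u$ on $X$ is not continuous. Moreover:
\begin{enumerate}[\normalfont(i),itemsep=0pt]
\item if each segment in $X$ meets only finitely many $O_k$, it is mixture-continuous;
\item if for each $R$ there is $k_0$ such that the sets $O_k\cap X\cap RB$, $k\ge k_0$, are pairwise disjoint, it is Wold-continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u(0)=1$ and $u(y_k)=0$, so the lower section at $y_1$ is not closed. In (i), the restriction of $u$ to a segment is a minimum of finitely many continuous functions.

For (ii), it suffices to show that $f=u\circ\gamma$ has the intermediate value property for each path $\gamma:[0,1]\to X$. Put $f_k=u_k\circ\gamma$. Choose $k_0\ge2$ such that at each point at most one $f_k$ with $k\ge k_0$ is below $1$, and let $h=\min_{k<k_0}f_k$. Suppose that $f$ omits a value $c$ but takes values on both sides of it. Then $0<c<1$, and $\{f<c\}$ is open. We show that $\{f>c\}$ is open too, which contradicts the connectedness of $[0,1]$.

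Let $f(t_0)>c$, and take an interval around $t_0$ on which $h>c$. If $f(t)<c$ for some $t$ in this interval, then $f_k(t)<c<f_k(t_0)$ for some $k\ge k_0$. So $f_k(t')=c$ for some $t'$ between $t$ and $t_0$. At $t'$ we have $h>c$, and $f_j=1$ for all other $j\ge k_0$. Hence $f(t')=c$, a contradiction.
\end{proof}

\begin{lemma}\label{l:lower}
Let $E$ be a dual Banach space, possibly $\R^n$, let $K$ be weak$^*$-closed, and let $0\in X$. Suppose that for each $R\in\mathbb N$ there is a weak$^*$-compact set $Q_R$ with
\[
0\in Q_R\subseteq\cone X\qquad\text{and}\qquad X\cap RB\subseteq Q_R+K .
\]
If every monotone Wold-continuous preference on $X$ is continuous, then $X\subseteq\cone D+K$.
\end{lemma}

\begin{proof}
Suppose $v\in X\setminus(\cone D+K)$. For $s>0$, no point of $\cone X$ lies below both $0$ and $sv$. Hence, for fixed $R$ and $s$, the sets
\[
G(R,s,\eps)=Q_R\cap(-K+\eps B)\cap(sv-K+\eps B)
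\]
decrease to the empty set as $\eps\downarrow0$. They are weak$^*$-compact, so they are empty for small $\eps$. We can therefore choose recursively $s_k\in(0,1)$ and then $\eps_k>0$ such that
\[
G(k,s_k,\eps_k)=\emptyset\qquad\text{and}\qquad s_{k+1}\|v\|+\eps_{k+1}<\eps_k/2 .
\]

Carry out the construction with $y_k=s_kv$. Then $O_k\subseteq s_kv-K+\eps_kB$. Since $0\in Q_k\cap(-K)$, we get $0\notin O_k$. For $j>k$, \eqref{eq:near} gives $O_j\subseteq-K+\eps_kB$. A point of $O_j\cap O_k\cap X\cap kB$ would dominate a point of $Q_k$. That point would lie in $O_j\cap O_k$, and hence in $G(k,s_k,\eps_k)$. So Lemma~\ref{l:dent}(ii) yields a monotone, Wold-continuous and discontinuous preference, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:euclid}]
Sufficiency follows from Proposition~\ref{p:suff} and Lemma~\ref{l:ladder}. For necessity, fix a point of $X$ and translate it to $0$. In all three parts {\bf H} holds, so Lemma~\ref{l:polytope} provides $P$ and $\delta$.

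Choose $d$ in the relative interior of $D$. For $b\in D$ we have $d+\eta(d-b)\in D\subseteq-K$ for some $\eta>0$. Therefore
\begin{equation}\label{eq:d}
b\ge Md\ \text{ for all large }M,\qquad\text{and}\qquad K':=\cone D+K=\R_+d+K .
\end{equation}
Enlarging $P$, we may assume that $d\in P$.

\medskip
\noindent{\bf (a)} The polytope $P$ is a floor for every sequence tending to $0$.

\medskip
\noindent{\bf (c)} Lemma~\ref{l:lower}, with $Q_R=(R/\delta)P$, gives $X\subseteq\R_+d+K$. By Lemma~\ref{l:gauge} with $J=[0,d]+K$, the segment $[0,d]$ is a floor for every sequence tending to $0$. Ceilings follow by reversal.

\medskip
\noindent{\bf (b)} Let $C=\cone P$, a polyhedral cone. Let $L=K'\cap(-K')$, and let $\pi:\R^n\to\R^n/L$ be the quotient map. Note that $d\in L$. Also,
\begin{equation}\label{eq:rec}
C\cap(-K')\subseteq L .
\end{equation}
Indeed, suppose $c\in C$ equals $-\kappa-\tau d$, with $\kappa\in K$ and $\tau\ge0$. Then $c+\tau d\in\cone X\cap(-K)\subseteq K'$, and so $c\in K'$.

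Call $c\in C$ {\it efficient} if $C\cap(c-K')\subseteq c+L$. Positive multiples of efficient points are efficient.

\smallskip
\noindent{\it Step 1. There is a polyhedral cone $K_0$ with $L\subseteq K_0\subseteq K'$ such that each $c\in C$ lies in $c^*+K_0$ for some efficient $c^*$.}

As $c$ ranges over $C$, there are only finitely many cones $\cone(C-c)$, one for each face of $C$. The point $c$ is inefficient iff its cone contains $-\kappa$ for some $\kappa\in K'\setminus L$. Select one such $\kappa$ for each of these cones that has one. Let $K_0$ be the cone generated by $L$ and the selected vectors.

Since $K_0$ is polyhedral and $K_0\cap(-K_0)=L$, some linear functional $\chi$ vanishes on $L$ and is positive on $K_0\setminus L$. By \eqref{eq:rec}, $\chi$ vanishes on the recession cone of the polyhedron $C\cap(c-K_0)$. So $\chi$ attains its minimum on this polyhedron, at some $c^*$. If $c^*$ were inefficient, then $c^*-\eps\kappa$ would lie in the polyhedron for a selected $\kappa$ and small $\eps>0$, and $\chi$ would be smaller there. This proves Step 1.

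\smallskip
\noindent{\it Step 2. The images under $\pi$ of the efficient points lie on finitely many rays.}

Suppose not. Choose efficient points $y_k\in P$ with $y_k\to0$, whose images are non-zero and lie on distinct rays. After passing to a subsequence, there are pairwise disjoint open cones $N_k\subseteq(\R^n/L)\setminus\{0\}$ with $\pi y_k\in N_k$. The set
\[
Z_k=\{p\in kP\mid\pi p\notin N_k\}
\]
is compact and contains $0$. It misses $y_k-K$, because $y_k$ is efficient. Choose $\eps_k\in(0,1/k)$ smaller than the distance between $Z_k$ and $y_k-K$, and carry out the construction. Then $O_k\cap Z_k=\emptyset$, and in particular $0\notin O_k$.

We check the hypothesis of Lemma~\ref{l:dent}(i). A segment that misses $-K$ has positive distance from it, so by \eqref{eq:near} it meets finitely many $O_k$. Any other segment in $X$ is the union of two segments of the form $[b,z]$, with $b\in D$ and $z\in X$. By \eqref{eq:d} and Lemma~\ref{l:polytope}, there are $M$ and $p\in MP$ with $b\ge Md$ and $z\ge p$. For $\lambda\in[0,1]$,
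\[
(1-\lambda)b+\lambda z\ \ge\ q:=(1-\lambda)Md+\lambda p\in MP,\qquad\pi q=\lambda\,\pi p .
\]
If the left side lies in $O_k$ and $k\ge M$, then $q\in O_k\cap kP$. Hence $\pi q\in N_k$, and so $\pi p\in N_k$. This can happen for at most one $k$.

Thus $u$ represents a monotone, mixture-continuous and discontinuous preference. This contradiction proves Step 2.

\smallskip
\noindent{\it Step 3. Triangles.} By Steps 1 and 2, there are $v_1,\dots,v_r\in P$ with $C\subseteq\bigcup_i(\R_+v_i+K_0)$. Each of the finitely many generators of $K_0$ lies in $K'$, and so dominates a non-negative multiple of $d$. By Lemma~\ref{l:cara}, there is $M$ such that every $c\in C$ satisfies
\[
c\ge\alpha v_i+\beta d\quad\text{for some $i$ and some }\alpha,\beta\in[0,M\|c\|].
\]

Put $F_i=\conv\{0,d,v_i\}$. For each $t>0$ there is then $t'>0$ with $t'P+K\subseteq\bigcup_i(tF_i+K)$. So this union contains a neighborhood of $0$ in $X$. Given a sequence tending to $0$, for each $t$ one of the sets $tF_i+K$ contains infinitely many of its terms. The same index $i$ occurs for arbitrarily small $t$, and $tF_i+K$ increases with $t$. Hence $F_i$ is a floor. Ceilings follow by reversal.
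\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
Translate $x$ to $0$.

(i) If {\bf P} holds, then so does {\bf H}, and Lemma~\ref{l:polytope} gives $\cone X+K=\cone P+K$. Conversely, suppose $\cone X+K$ is finitely generated. Then it equals $\cone P+K$ for some polytope $P$ with $0\in P\subseteq X$. By Lemma~\ref{l:cara}, $P$ is a floor for every sequence tending to $0$.

(ii) Under {\bf S}, a floor and a ceiling for the sequence $y/k$ provide the two bounds. A common bound for $0$ and $\lambda y$ is also one for $0$ and $\lambda'y$ when $0<\lambda'<\lambda$, so a single $\lambda$ serves for both. Conversely, the lower bounds give $X\subseteq\cone D+K$, which equals $\R_+d+K$ by \eqref{eq:d}. By Lemma~\ref{l:cara}, $[0,d]$ is a floor. Ceilings are symmetric.

(iii) A least and a greatest element provide the bounds in (ii). Conversely, let $x$ minimize the sum of the coordinates over $X$. The only point of $X$ below $x$ is $x$ itself, so (ii) gives $x\le y$ for all $y\in X$. A greatest element is found in the same way.
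\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Take $K=\{0\}$. We have (i) $\Rightarrow$ (ii) $\Rightarrow$ {\bf H}.

Assume {\bf H} and $0\in X$. If $X$ is infinite-dimensional, it contains linearly independent vectors $v_k$. By metrizability we can shrink them so that $v_k\to0$. A linear functional $\ell$ with $\ell(v_k)=-1$ for all $k$ then contradicts {\bf H}. So $X$ is finite-dimensional, its span carries the Euclidean topology, and Lemma~\ref{l:polytope} gives (iii).

Assume (iii). Then $X$ lies in the affine hull of one of the polytopes, and so it is finite-dimensional. By Lemma~\ref{l:cara}, a polytope that is a neighborhood of $x$ in $X$ is a floor for every sequence tending to $x$. Now (i) follows from Theorem~\ref{t:euclid}(a).
\end{proof}

For Theorem~\ref{t:open} we need the Klee-And\^o argument with a finite-dimensional summand. Fix a base $(V_k)$ of closed, absolutely convex neighborhoods of $0$ in the Fr\'echet space $E$, with $V_{k+1}+V_{k+1}\subseteq V_k$.

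\begin{lemma}\label{l:ando}
Let $K-K$ have a finite-dimensional algebraic complement $Y$. Then each set
\[
W_k=(K\cap V_k)-(K\cap V_k)+(Y\cap V_k)
\]
is a neighborhood of $0$. In particular, the projection onto $Y$ along $K-K$ is continuous.
\end{lemma}

\begin{proof}
Each $W_j$ is absolutely convex and absorbing. By Baire's theorem, $\cl W_j$ is a neighborhood of $0$. Given $z\in\cl W_{k+1}$, choose successively $w_j\in W_j$, $j>k$, with
\[
z-w_{k+1}-\dots-w_j\in\cl W_{j+1}\subseteq3V_{j+1}.
\]
Then $z=\sum_{j>k}w_j$. By completeness, the three component series converge. Their sums lie in the closed sets $K\cap V_k$, $K\cap V_k$ and $Y\cap V_k$. Hence $\cl W_{k+1}\subseteq W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open}]
By Proposition~\ref{p:suff}, each property implies the corresponding equivalence. It remains to show that the bound on $m$ implies the property, and that the equivalence implies the bound on $m$.

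Suppose $m<\infty$, and let $y_k\to0\in X$. By Lemma~\ref{l:ando}, we may pass to a subsequence for which
\[
ky_k=p_k-q_k+r_k,\qquad p_k,q_k\in K\cap V_k,\quad r_k\in Y\cap V_k .
\]
The sum $q=\sum_kq_k$ exists, and $q\ge q_k\ge0$ because $K$ is closed. Hence $y_k\ge(-q+r_k)/k$.

Choose $\eta>0$ with $b=-\eta q\in X$. Choose a polytope $Q$ with $0\in Q\subseteq X\cap Y$ that contains $\eta r_k$ for all large $k$. Then $\conv(\{b\}\cup Q)$ is a floor. If $m=0$, it is the segment $[0,b]$. If $m=1$, pass to a subsequence for which the $r_k$ lie on one ray, and take $Q=[0,v]$. The cone $-K$ has the same span as $K$, so ceilings are obtained in the same way.

Suppose $m=\infty$ and $0\in X$. Choose $v_k\to0$ in $X$, linearly independent modulo $K-K$. Take a linear functional that vanishes on $K-K$ and equals $-1$ at each $v_k$. It violates {\bf H}, so all three equivalences fail.

Suppose $1\le m<\infty$, and let $\pi$ be the continuous projection onto $Y$. Give the open convex set $\pi(X)\subseteq Y$ the cone $\{0\}$. It fails {\bf S}, since a floor as in {\bf S} is a single point. If $m\ge2$ it fails {\bf T}, since a floor as in {\bf T} is a segment and a sequence can converge along distinct rays. By Theorem~\ref{t:euclid}, $\pi(X)$ carries a discontinuous Archimedean preference, and one that is mixture-continuous if $m\ge2$.

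Pull this preference back by $\pi$. The result is monotone because $\pi(K)=\{0\}$, and it inherits the Archimedean property or mixture-continuity. It is discontinuous, because any $z_k\to\pi x$ in $\pi(X)$ lifts, for large $k$, to $x+(z_k-\pi x)\to x$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
Sufficiency is Proposition~\ref{p:suff}(c). For necessity, let $y_k\to0\in X$. Lemma~\ref{l:lower}, with $Q_R=X\cap RB$, gives $X\subseteq\cone D+K$. The set $D_1=D\cap B$ is convex and weak$^*$-compact, so $J=D_1+K$ is closed. Also $X\subseteq\cone J$.

By Lemma~\ref{l:gauge}, we may pass to a subsequence for which $y_k\ge4^{-k}b_k$ with $b_k\in D_1$. Put $b=\sum_{k\ge1}2^{-k}b_k\in D_1$. Since $K$ is closed, $b\le2^{-k}b_k$. Hence $y_k\ge2^{-k}b$, and $[0,b]$ is a floor. Ceilings follow by reversal.
\end{proof}

\subsection{Four Technical Examples}

The first example shows that UK's property {\bf C}$'$ is not sufficient.

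\begin{example}\label{e:cprime}
Let $X=\R^2_{++}\cup\{0\}$. Its only non-interior point is $0$, so it has {\bf C}$'$. Put $u(y)=-y_1^2/y_2$ for $y\ne0$, and $u(0)=0$. This function is concave and continuous on segments. But $u(1/k,1/k^2)=-1$ for all $k$.
\end{example}

The second shows that property {\bf B} is not sufficient in any infinite-dimensional Banach lattice.

\begin{example}\label{e:lattice}
Let $X=K$ be the positive cone of such a lattice. It contains pairwise disjoint unit vectors $e_k$. Put $x=\sum_k2^{-k}e_k$ and
\[
u(y)=\max\{t\in[0,1]\mid tx\le y\}.
\]
Then $u$ is monotone, concave and upper semicontinuous, and hence continuous on segments. The vectors $y_k=x-2^{-k}e_k$ tend to $x$, and $y_k$ is disjoint from $e_k$. So $u(y_k)=0$, while $u(x)=1$.
\end{example}

The third shows that {\bf P} is not sufficient for closed subsets of a Hilbert space.

\begin{example}\label{e:hilbert}
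In $\ell^2\times\R$, consider the closed convex sets
\[
X=\Big\{(\xi,\rho)\ \Big|\ \xi\ge0,\ \sum_i\xi_i\le1\Big\},\qquad K=\Big\{(\xi,\rho)\ \Big|\ \sum_i\xi_i^-\le\rho\Big\}.
\]
If $(\xi^k,\rho_k)\to(\xi,\rho)$ in $X$, then $\sum_i(\xi_i-\xi^k_i)^+\to0$ by dominated convergence. So the segment from $(\xi,\rho)$ to $(\xi,\rho-1)$ is a floor, and {\bf P} holds.

The function $u(\xi,\rho)=\rho+\sum_i\xi_i$ is affine and monotone on $X$. It is discontinuous at $0$, as one sees by taking $\rho_k=0$ and $\xi^k=(1/k,\dots,1/k,0,\dots)$ with $k$ non-zero entries.
\end{example}

The last shows that {\bf S} is not necessary for closed subsets of $c_0$.

\begin{example}\label{e:c0}
Let $E=c_0\times\R\times\R$, which is isomorphic to $c_0$, with points $z=(\xi,\alpha,\rho)$. Let
\[
X=\{z\mid\rho\ge0\},\qquad K=\{z\mid\rho\ge0,\ \xi_i\ge(|\alpha|-i\rho)^+\text{ for all }i\ge1\}.
\]
Then $K$ is a closed convex cone. If $(\xi,\alpha,0)\in K$, then $\alpha=0$, because $\xi\in c_0$. Hence $0$ and $(0,1/k,0)$ have no common lower bound in $X$, and {\bf S} fails.

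Nevertheless, every monotone Archimedean preference on $X$ is continuous. For $r>0$, define $\omega(z,r)\in c_0$ by $\omega(z,r)_i=|\xi_i|+(|\alpha|-ir)^+$. Then $\|\omega(z,r)\|\le\|\xi\|+|\alpha|$, and
\[
z\le(\omega(z,r),0,|\rho|+r)\in K,\qquad\qquad z\ge(-\omega(z,\rho),0,0)\quad\text{if }\rho>0 .
\]
The first inequality shows that $K-K=E$. By Theorem~\ref{t:open}, sequences converging to an interior point of $X$ have floors and ceilings as in {\bf S}.

Now let $y_k\to x$, where $x$ is on the boundary of $X$. The first inequality, with $r=1/k$, gives $a_k\in K$ with $a_k\to0$ and $y_k-x\le a_k$. Pass to a subsequence with $\|a_k\|\le4^{-k}$, and put $a=x+\sum_k2^ka_k$. Then $[x,a]$ is a ceiling. By the proof of Proposition~\ref{p:suff}(c), upper sections are therefore closed. If the $y_k$ are interior points, the second inequality gives in the same way a floor $[x,b]$ with $b\le x$.

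Finally, suppose $x\succ w\pref y_k$ for all $k$. If some $w'$ satisfies $x\succ w'\succ w$, then (7) gives interior points $y_k'\to x$ with $w'\succ y_k'$. If no such $w'$ exists, then (7) gives interior points $y'_k\to x$ with $x\succ y_k'$, and hence $w\pref y_k'$. In either case the floor for $(y'_k)$ yields a contradiction, as in the proof of Proposition~\ref{p:suff}(c). So lower sections are closed as well.
\end{example}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small
\item And\^o, T. (1962): ``On fundamental properties of a Banach space with a cone,'' {\it Pacific Journal of Mathematics}, 12, 1163--1169.
\item Debreu, G. (1954): ``Representation of a preference ordering by a numerical function,'' in {\it Decision Processes}, Wiley, 159--165.
\item Eilenberg, S. (1941): ``Ordered topological spaces,'' {\it American Journal of Mathematics}, 63, 39--45.
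\item Ernst, E. (2013): ``A converse of the Gale-Klee-Rockafellar theorem: continuity of convex functions at the boundary of their domains,'' {\it Proceedings of the American Mathematical Society}, 141, 3665--3672.
\item Ernst, E. (2017): ``Continuity of convex functions at the boundary of their domains: an infinite dimensional Gale-Klee-Rockafellar theorem,'' {\it Proceedings of the American Mathematical Society}, 145, 4473--4483.
\item Gale, D., V. Klee and R. T. Rockafellar (1968): ``Convex functions on convex polytopes,'' {\it Proceedings of the American Mathematical Society}, 19, 867--873.
\item Ghosh, A., M. A. Khan and M. Uyanik (2023a): ``Continuity postulates and solvability axioms in economic theory and in mathematical psychology: a consolidation of the theory of individual choice,'' {\it Theory and Decision}, 94; arXiv:2202.08415.
\item Ghosh, A., M. A. Khan and M. Uyanik (2023b): ``On continuity of separately convex preferences and correspondences,'' arXiv:2310.00531.
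\item Hausner, M. (1954): ``Multidimensional utilities,'' in {\it Decision Processes}, Wiley, 167--180.
\item Herstein, I. N. and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' {\it Econometrica}, 21, 291--297.
\item Howe, R. (1988): ``Automatic continuity of concave functions,'' {\it Proceedings of the American Mathematical Society}, 103, 1196--1200.
\item Klee, V. (1955): ``Boundedness and continuity of linear functionals,'' {\it Duke Mathematical Journal}, 22, 263--269.
\item Kruse, R. L. and J. J. Deely (1969): ``Joint continuity of monotonic functions,'' {\it American Mathematical Monthly}, 76, 74--76.
\item Namioka, I. (1957): {\it Partially Ordered Linear Topological Spaces}, Memoirs of the American Mathematical Society, 24.
\item Neuefeind, W. and W. Trockel (1995): ``Continuous linear representability of binary relations,'' {\it Economic Theory}, 6, 351--356.
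\item Rockafellar, R. T. (1970): {\it Convex Analysis}, Princeton University Press.
\item Uyanik, M. and M. A. Khan (2022): ``The continuity postulate in economic theory: a deconstruction and an integration,'' {\it Journal of Mathematical Economics}, 101; arXiv:2108.11736.
\item Uyanik, M. and M. A. Khan (2024): ``On separate continuity and separate convexity: a synthetic treatment for functions and sets,'' {\it Bulletin of the Australian Mathematical Society}, 109, 541--551.
\item Wold, H. (1943): ``A synthesis of pure demand analysis, I and II,'' {\it Skandinavisk Aktuarietidskrift}, 26.
\item Young, W. H. (1910): ``A note on monotone functions,'' {\it Quarterly Journal of Pure and Applied Mathematics}, 41, 79--87.
\end{list}

\end{document}
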